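\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\induce}[2]{#1\langle #2\rangle}
\newcommand{\dom}{\rightarrow}

\begin{document}

\title{\bf Arc-disjoint Strong Spanning Subdigraphs of Locally In-semicomplete Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\bf strong arc decomposition} of a digraph is a partition of its arcs into two sets, each of which forms a strong spanning subdigraph. A digraph is {\bf locally in-semicomplete} if any two vertices with a common out-neighbour are adjacent. Bang-Jensen, Gutin and Yeo (2019) asked which locally in-semicomplete digraphs have a strong arc decomposition, and how hard this is to decide. We answer both questions. Such a digraph has a strong arc decomposition if and only if it is 2-arc-strong and avoids one configuration, which we call a ladder. A decomposition can be constructed in polynomial time whenever it exists. The theorem holds for directed multigraphs and exhibits new infinite families of exceptions. It contains the characterizations for semicomplete digraphs by Bang-Jensen and Yeo and for locally semicomplete digraphs by Bang-Jensen and Huang, and its proof uses neither of them.
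\vspace{0.3cm}\\
{\bf Keywords:} strong arc decomposition; strong spanning subdigraph; locally in-semicomplete digraph; branchings.
\vspace{0.3cm}\\
{\bf AMS subject classification (2010):} 05C20, 05C40, 05C70, 05C85.
\end{abstract}

\section{Introduction}

Undefined terms are as in \cite{book}. A {\bf directed multigraph} may have parallel arcs but has no loops, and a {\bf digraph} has neither. Both may have 2-cycles. A directed multigraph on at least two vertices is {\bf $k$-arc-strong} if at least $k$ arcs leave every non-empty proper subset of its vertices, and {\bf strong} means 1-arc-strong. A {\bf strong arc decomposition} of $D=(V,A)$ is a partition of $A$ into sets $A_1,A_2$ with $(V,A_1)$ and $(V,A_2)$ strong. It can exist only if $D$ is 2-arc-strong.

Deciding whether such a decomposition exists is NP-complete, even for 2-regular digraphs \cite{BY12}. Bang-Jensen and Yeo \cite{BY04} conjectured that sufficiently high arc-connectivity guarantees one, and they settled the problem for {\bf semicomplete} digraphs, those in which all pairs of vertices are adjacent. The {\bf square} of a directed cycle is obtained by adding an arc from each vertex to its second successor. The square of the 4-cycle is denoted by $S_4$.

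\begin{thm}\label{BY}\cite{BY04}
Every 2-arc-strong semicomplete digraph other than $S_4$ has a strong arc decomposition.
\end{thm}

A directed multigraph is {\bf locally in-semicomplete} if any two in-neighbours of a vertex are adjacent. It is {\bf locally semicomplete} if the same also holds for out-neighbours.

\begin{thm}\label{BH}\cite{BH12}
The squares of even cycles are the only 2-arc-strong locally semicomplete digraphs without a strong arc decomposition.
\end{thm}

Characterizations were later found for semicomplete compositions by Bang-Jensen, Gutin and Yeo \cite{BGY}, and for split digraphs by Ai, He, Li, Qin and Wang \cite{AHLQW}, following Bang-Jensen and Wang \cite{BW}. Recent results for dense digraphs are in \cite{ZBG}. At the end of \cite{BGY} the authors ask for a characterization for locally in-semicomplete digraphs, or at least for the complexity of the problem in that class. We solve this problem.

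A {\bf ladder} in a directed multigraph is a sequence $w_1,w_2,\dots,w_{2s}$ of distinct vertices, $s\ge2$, with the following properties (see Figure \ref{figL}).
\begin{description}
\item[(L1)] The arcs entering $w_2$ are one copy of $w_1w_2$ and at least one copy of $w_{2s}w_2$.
\item[(L2)] For $3\le i\le 2s$, the arcs entering $w_i$ are one copy of $w_{i-2}w_i$ and one copy of $w_{i-1}w_i$.
\item[(L3)] For $2\le i\le 2s-2$, exactly two arcs leave $w_i$.
\end{description}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1.5pt}]
\node[v] (w1) at (0,0) {$w_1$};
\node[v] (w2) at (1.2,1.3) {$w_2$};
\node[v] (w3) at (2.4,0) {$w_3$};
\node[v] (w4) at (3.6,1.3) {$w_4$};
\node[v] (w5) at (4.8,0) {$w_5$};
\node[v] (w6) at (6,1.3) {$w_6$};
\foreach \a/\b in {1/2,2/3,3/4,4/5,5/6} \draw[->,very thick] (w\a)--(w\b);
\foreach \a/\b in {1/3,2/4,3/5,4/6} \draw[->] (w\a)--(w\b);
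\draw[->] (w6) to[bend right=30] (w2);
\end{tikzpicture}
\caption{A ladder with $s=3$. Further arcs may enter $w_1$ and leave $w_1,w_5,w_6$. The thick arcs are forced into the same part of any decomposition.}\label{figL}
\end{center}
\end{figure}

\begin{thm}\label{main}
A locally in-semicomplete directed multigraph on at least two vertices has a strong arc decomposition if and only if it is 2-arc-strong and has no ladder. In polynomial time one can decide whether a decomposition exists and, if so, construct one.
\end{thm}

Reversing all arcs gives the corresponding result for locally out-semicomplete directed multigraphs.

\begin{rem}
The exceptions are far more varied than those of Theorem \ref{BH}. Take any 2-arc-strong locally in-semicomplete digraph $H$ and a vertex $w_1$ of $H$. Add new vertices $w_2,\dots,w_{2s}$, the arcs required by (L1) and (L2), and all arcs from $\{w_{2s-1},w_{2s}\}$ to $H$. The result is 2-arc-strong and locally in-semicomplete, and it has a ladder. Thus every 2-arc-strong member of the class is an induced subdigraph of an exception.
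\end{rem}

Part (b) of the following corollary contains Theorems \ref{BY} and \ref{BH}.

\begin{cor}\label{cor1}
Let $D$ be a 2-arc-strong locally in-semicomplete digraph.
\begin{description}
\item[(a)] If all in-degrees or all out-degrees are at least 3, in particular if $D$ is 3-arc-strong, then $D$ has a strong arc decomposition.
\item[(b)] If $D$ is locally semicomplete, or if $D-v$ is strong for every vertex $v$, then $D$ has a strong arc decomposition unless it is the square of an even cycle.
\end{description}
\end{cor}

\begin{cor}\label{cor2}
A 2-arc-strong semicomplete directed multigraph has no strong arc decomposition if and only if it arises from the square of a cycle $w_1w_2w_3w_4w_1$ by adding zero or more copies of each of $w_3w_1$, $w_4w_1$ and $w_4w_2$.
\end{cor}

With multiplicities at most 2 this gives seven exceptions. Theorem 3.3 in the March 2019 preprint of \cite{BGY} lists four of them; seven is the number quoted in \cite{AHLS}.

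Our proof contracts hubs, that is, strong sets dominated by one vertex. Aboulker, Aubian and Charbit \cite{AAC} introduced hubs to decompose oriented graphs whose out-neighbourhoods are transitive tournaments, and Lemma \ref{round} adapts one of their arguments. Edmonds' branching theorem was already used for strong arc decompositions in \cite{BY04,BGY}. The main new step is to lift a decomposition through the contraction of a hub, including when some vertices dominate only part of it. The method depends on local structure, and we make no claim about the conjecture of Bang-Jensen and Yeo for general digraphs.

Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:col} gives three colouring lemmas for arbitrary directed multigraphs. Section \ref{sec:nohub} treats the case without hubs. Theorem \ref{main} and its corollaries are proved in Section \ref{sec:main}, apart from one technical lemma whose proof occupies Section \ref{sec:tech}. Section \ref{sec:end} lists open problems.

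\section{Further Terminology and Preliminary Results}\label{sec:pre}

Degrees count arcs with multiplicity, and $d^+(S)$ is the number of arcs leaving $S$. We write $u\dom v$, and say that $u$ {\bf dominates} $v$, if there is an arc from $u$ to $v$. A vertex dominates a set if it dominates all its members. An arc is {\bf multiple} if it has a parallel copy and {\bf single} otherwise. The subdigraph induced by $S$ is $\induce{D}{S}$. A strong component is {\bf initial} ({\bf terminal}) if no arc enters (leaves) it, and {\bf trivial} if it has one vertex.

A {\bf hub} is a set $H$ of at least two vertices such that $\induce{D}{H}$ is strong and some vertex outside $H$ dominates $H$. An {\bf exit} of $H$ is an arc leaving $H$.

We describe decompositions by colouring arcs red and blue. To {\bf reach} a vertex {\bf in a colour} means to reach it by a path all of whose arcs have that colour.

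\begin{lem}\label{nec}
A directed multigraph with a ladder has no strong arc decomposition.
\end{lem}
\begin{pf}
Suppose both colours are strong. If exactly two arcs enter a set, or exactly two leave it, then their colours differ. Hence $w_iw_{i+1}$ and $w_iw_{i+2}$ differ for $1\le i\le 2s-2$. For $i=1$ this holds because they are the only arcs entering $\{w_2,\dots,w_{2s}\}$, and for $i\ge2$ it follows from (L3). By (L2), $w_iw_{i+2}$ and $w_{i+1}w_{i+2}$ also differ. So all arcs $w_iw_{i+1}$ have the same colour. Only such arcs enter $\{w_2,w_4,\dots,w_{2s}\}$, a contradiction.
\end{pf}

An {\bf in-forest rooted at} a set $T$ is an acyclic spanning subdigraph in which the vertices of $T$ have out-degree 0 and all others have out-degree 1. We need Edmonds' branching theorem in its form with root sets.

\begin{thm}\label{edm}\cite{Edm,Lov}
Let $T_1,T_2$ be non-empty vertex sets of a directed multigraph $F$. Then $F$ has two arc-disjoint in-forests rooted at $T_1$ and $T_2$, respectively, if and only if $d^+(S)\ge|\{i: S\cap T_i=\emptyset\}|$ for every non-empty $S\subseteq V(F)$. They can be found in polynomial time.
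\end{thm}

The next facts are standard; see \cite{BHP}.

\begin{lem}\label{basic}
Let $D$ be locally in-semicomplete.
\begin{description}
\item[(a)] Let $F$ be a strong subdigraph and let $v\notin V(F)$ dominate some but not all vertices of $F$. Then $F$ has an arc $ba$ with $b\dom v\dom a$.
\item[(b)] Let $p_0\dots p_l$ be a path and $b$ a vertex not on it. If $b\dom p_l$ and none of $p_0,\dots,p_{l-1}$ dominates $b$, then $b$ dominates every $p_i$.
\end{description}
\end{lem}
\begin{pf}
For (a), take an arc $ba$ of $F$ such that $v$ dominates $a$ but not $b$. As in-neighbours of $a$, the vertices $b$ and $v$ are adjacent. For (b), if $b\dom p_{i+1}$ then $b$ is adjacent to $p_i$, so $b\dom p_i$.
\end{pf}

\section{Colouring Dominated Sets}\label{sec:col}

\begin{lem}\label{core}
Let $F$ be a strong directed multigraph with at least two vertices. Let $T_{\rm red}$ and $T_{\rm blue}$ be non-empty vertex sets such that $d^+_F(S)\ge2$ for every non-empty $S$ disjoint from both. Then the arcs and the vertices of $F$ can be coloured so that, for each colour $c$, every vertex reaches $T_c$ in colour $c$ and is reached in colour $c$ from a vertex of colour $c$.
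\end{lem}
\begin{pf}
A non-empty set that misses one of $T_{\rm red},T_{\rm blue}$ is a proper subset of $V(F)$, so some arc leaves it. Thus Theorem \ref{edm} gives arc-disjoint in-forests $F_{\rm red},F_{\rm blue}$ rooted at these sets. If $F_{\rm blue}$ has no arc, add to it one arc whose tail is in $T_{\rm red}$; no such arc lies in $F_{\rm red}$. Colour the arcs of $F_{\rm blue}$ blue and all other arcs red. Colour a vertex red if a blue arc enters it, and blue otherwise.

The blue arcs contain no cycle, so every vertex is reached in blue from a blue vertex. Let $K$ be an initial strong component of the red subdigraph. If $K\ne V(F)$, then some arc of $F$ enters $K$, and this arc is blue. If $K=V(F)$, recall that there is a blue arc. In both cases $K$ contains a red vertex.
\end{pf}

\begin{lem}\label{spokes}
Let $D=(V,A)$ be 2-arc-strong and $\emptyset\ne S\subsetneq V$. For each $v\in S$ let one arc from $V\setminus S$ to $v$ be designated as the {\bf spoke} of $v$. Suppose that all other arcs with exactly one end in $S$ are coloured, and that arcs of both colours leave each terminal strong component of $\induce{D}{S}$. Then the spokes and the arcs of $\induce{D}{S}$ can be coloured so that:
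\begin{description}
\item[(a)] in each colour, every vertex of $S$ reaches $V\setminus S$ and is reached from $V\setminus S$;
\item[(b)] every non-trivial strong component of $\induce{D}{S}$ receives spokes of both colours.
\end{description}
\end{lem}
\begin{pf}
At least two arcs leave each non-terminal component of $\induce{D}{S}$, and at least one of them is uncoloured. So we can colour the arcs between components in such a way that both colours leave every component.

Apply Lemma \ref{core} to each non-trivial component, with $T_c$ the set of tails of the arcs of colour $c$ leaving it. The hypothesis holds because $D$ is 2-arc-strong. Give each spoke of the component the colour of its head. For a trivial component $\{v\}$, some arc other than the spoke enters $v$ and is already coloured; give the spoke the other colour.

Now (b) holds, and (a) follows by induction along an acyclic ordering of the components and along its reverse.
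\end{pf}

\begin{lem}\label{lift}
Let $H$ be a hub of a 2-arc-strong directed multigraph $D$, and let $X$ be the set of vertices outside $H$ that dominate $H$. Suppose all arcs are coloured except those inside $H$ and those from $X$ to $H$. Call a vertex of $H$ {\bf $c$-good} if it reaches $X$ in colour $c$ using the arcs coloured so far. Then $D$ has a strong arc decomposition provided that:
\begin{description}
\item[(G1)] there is a red-good vertex and a blue-good vertex, and the tail of every exit of $H$ is good in at least one colour;
\item[(G2)] in each colour, every vertex outside $H$ is reached from $H$, and every vertex outside $H\cup X$ reaches $H\cup X$.
\end{description}
\end{lem}
\begin{pf}
Let $T_c$ be the set of $c$-good vertices. A subset of $H$ that avoids both sets contains no tail of an exit, so Lemma \ref{core} applies to $\induce{D}{H}$. Give each arc from $X$ to $H$ the colour of its head. Then, in each colour, every vertex reaches $X$, each vertex of $X$ reaches all of $H$, and every vertex is reached from $H$.
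\end{pf}

\section{Directed Multigraphs without Hubs}\label{sec:nohub}

For oriented graphs with acyclic out-neighbourhoods, the next lemma is, after reversing arcs, part of the characterization of in-round oriented graphs in \cite{AAC}. We include a proof since we allow 2-cycles.

\begin{lem}\label{round}
Let $D$ be strong and locally in-semicomplete, with $n\ge2$ vertices and no hub. Then the vertices can be identified with the integers modulo $n$ so that the out-neighbours of each $i$ are $i+1,\dots,i+d_i$ for some $d_i\ge1$.
\end{lem}
\begin{pf}
Suppose that the in-neighbourhood of some vertex $v$ contains a cycle $C$. Take a shortest path from $v$ to $C$, and let $v=p_0,\dots,p_l$ be its vertices outside $C$. As there is no hub, $p_l$ does not dominate $C$. By Lemma \ref{basic}(a), $C$ has an arc $ba$ with $b\dom p_l\dom a$. By Lemma \ref{basic}(b), $b$ dominates every $p_i$. Hence $b$ dominates the cycle $p_0\dots p_lap_0$, a contradiction.

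So each in-neighbourhood is acyclic and semicomplete. Every vertex $v$ therefore has an in-neighbour $g(v)$ that is dominated by all its other in-neighbours. The arcs $g(v)v$ contain a cycle $C'$. A vertex outside $C'$ that dominates $v\in C'$ also dominates $g(v),g(g(v)),\dots$, making $V(C')$ a hub. Since $D$ is strong, $C'$ is a Hamilton cycle. Number the vertices along $C'$. If $i\dom j$ and $i\ne j-1$, then $i\dom g(j)=j-1$, as required.
\end{pf}

\begin{thm}\label{nohub}
A 2-arc-strong locally in-semicomplete directed multigraph $D$ without a hub has a strong arc decomposition or a ladder.
\end{thm}
\begin{pf}
Number the vertices as in Lemma \ref{round} and write arcs as pairs. Colour one copy of each arc $(i,i+1)$ red and all remaining arcs blue. Red is strong, so we may assume that blue is not. Call $j$ a {\bf joint} if $(j-1,j)$ is multiple. Since out-degrees are at least 2,
\begin{equation}\label{skip}
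\m{if $i+1$ is not a joint, then $n\ge3$ and $(i,i+2)$ is a blue arc.}
\end{equation}

\noindent{\bf Case 1.} There is no joint.

By (\ref{skip}) all arcs $(i,i+2)$ are present and blue, so $n$ is even and $n\ge4$. Suppose some $d_i\ge3$, say $d_0\ge3$. The cycle $0,2,3,\dots,n-1,0$ together with the path $0,1,3$ is a strong spanning subdigraph. It is arc-disjoint from the Hamilton cycle
\[
0,3,5,\dots,n-1,1,2,4,\dots,n-2,0,
\]
and we are done. So assume $d_i=2$ for all $i$.

Suppose that two non-consecutive arcs of the form $(i,i+2)$ are multiple, say $(0,2)$ and $(k,k+2)$ with $2\le k\le n-2$. Recolour $D$ as follows. Give these two arcs copies of both colours. Make $(i,i+1)$ blue for $1\le i\le k$ and red otherwise. Make $(i,i+2)$ red for $1\le i\le k-1$ and blue for $k+1\le i\le n-1$. In each colour every $i$ now reaches $i+2$, and arcs go both ways between the odd and the even vertices. So both colours are strong.

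Otherwise, after rotating the labels, only $(n-1,1)$ and $(n,2)$ can be multiple. Then $1,2,\dots,n$ is a ladder.

\medskip
\noindent{\bf Case 2.} There is a joint.

From a vertex $i$, step to $i+1$ if that is a joint, and to $i+2$ otherwise. We call the resulting blue walk the {\bf greedy walk}. It never skips a joint, so every vertex reaches every joint in blue.

Let $Z$ be an initial strong component of the blue subdigraph. Since blue is not strong, $Z$ contains no joint. Every vertex has a blue in-arc, so $Z$ is non-trivial. Moreover $Z$ contains no two consecutive vertices: if $z-1,z\in Z$, then $z-2\in Z$ by (\ref{skip}), and repeating this would put every vertex in $Z$.

Let $z$ be the first vertex of $Z$ after some joint. Then $z-1$ is a joint, for otherwise (\ref{skip}) gives $z-2\in Z$, contrary to the choice of $z$. Label the vertices $1,\dots,n$ so that $1$ is a joint and $2\in Z$.

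Every initial blue component contains a cycle avoiding $1$, and hence an arc $(i,j)$ with $2\le j<i\le n$. Then $(i,2)$ is a blue arc, so $i\in Z$. Thus $Z$ is the only initial blue component, and $2$ reaches every vertex in blue.

Let $t$ be the largest blue in-neighbour of $2$. Then $t\in Z$ and $t\ge4$. Let $k\in\{2,\dots,n\}$ be the largest number such that
\begin{quote}
for all $3\le i\le k$, the arcs entering $i$ are single arcs from $i-2$ and $i-1$, and $d^+(i-2)=2$.
\end{quote}
For $i\le k-2$ the only blue arc leaving $i$ is $(i,i+2)$. Hence $Z\cap\{1,\dots,k\}$ consists exactly of the even numbers up to $k$.

Suppose $t\le k$. Every blue in-neighbour of $2$ then lies in $Z\cap\{k-1,k\}$, so $t$ is the only one and $t$ is even. Thus $1,2,\dots,t$ is a ladder.

Now suppose $t>k$. The vertex $k$ is not a joint, so $(k-1,k+1)$ is a blue arc. We choose a blue arc $e$ with tail $k-1$.
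\begin{description}
\item[(i)] If $k+1$ is a joint or $(k-1,k+1)$ is multiple, let $e$ be a copy of $(k-1,k+1)$.
\item[(ii)] Otherwise, if $k-1\dom k+2$, let $e$ be a copy of $(k-1,k+2)$.
\item[(iii)] Otherwise $d^+(k-1)=2$. By the maximality of $k$, the vertex $k+1$ has an in-neighbour $p\notin\{k-1,k\}$, and $p$ also dominates $k$. If $k\ge3$, this forces $p=k-2$, contrary to $d^+(k-2)=2$. So $k=2$ and $p\in Z$. Let $e=(1,3)$.
\end{description}
Recolour the arcs $(i,i+1)$ blue for $1\le i\le k-1$. Recolour red the arcs $(i,i+2)$ for $1\le i\le k-2$, the arc $e$, and one copy of $(t,2)$.

We check that each arc lost by blue is replaced by a blue walk. For $(i,i+2)$ use $i,i+1,i+2$. For $(t,2)$ use the greedy walk from $t$ to $1$, followed by $(1,2)$. For $e$ in (i) use another copy or the path $k-1,k,k+1$. In (ii) use $k-1,k,k+2$, which exists by (\ref{skip}). In (iii) use $(1,2)$, a blue path in $Z$ from $2$ to $p$, and $(p,3)$. So in blue every vertex still reaches $1$, and $2$ still reaches every vertex. As $(1,2)$ is now blue, blue is strong.

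Red contains the path $k,k+1,\dots,n,1$, the paths $1,3,5,\dots$ and $t,2,4,\dots$, which end in $k-1$ and $k$ in some order, and the arc $e$. So every vertex reaches $1$ in red. If $k$ is odd, then $1$ reaches $k$ and hence $t$. If $k$ is even, then $k\in Z$, so $t\ge k+2$, and $1$ reaches $t$ through $e$. In both cases $1$ reaches every vertex, so red is strong.
\end{pf}

\section{Main Results}\label{sec:main}

Let $D=(V,A)$ be a 2-arc-strong locally in-semicomplete directed multigraph and let $H$ be an inclusion-maximal hub. Let $X$ be the set of vertices outside $H$ that dominate $H$. Let $Y$ be the set of all other vertices outside $H$ that have an arc into $H$.

Form $D^*$ by deleting the arcs inside $H$ and the arcs from $Y$ to $H$, and then identifying $H$ to one vertex $h$, keeping parallel arcs. The in-neighbours of $h$ are the vertices of $X$, and every arc entering $h$ is multiple.

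\begin{lem}\label{XY}
Every $y\in Y$ has an in-neighbour in $H$. For all $x\in X$ and $y\in Y$ we have $y\dom x$ and $x\not\dom y$. Furthermore, $D^*$ is locally in-semicomplete.
\end{lem}
\begin{pf}
The first statement follows from Lemma \ref{basic}(a). It shows that $H\cup\{y\}$ induces a strong subdigraph, so $x\not\dom y$ by the maximality of $H$. Since $x$ and $y$ have a common out-neighbour, $y\dom x$.

Two in-neighbours of $h$ lie in $X$ and are therefore adjacent. Two in-neighbours of any other vertex of $D^*$ come from adjacent vertices of $D$. They remain adjacent, because $h$ dominates $Y$ in $D^*$.
\end{pf}

The following technical lemma is proved in the next section.

\begin{lem}\label{tech}
If $D^*$ is not 2-arc-strong, then $D$ has a strong arc decomposition or a ladder.
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}:}
The conditions are necessary by Lemma \ref{nec}. We show by induction on $|V|$ that a 2-arc-strong locally in-semicomplete $D$ has a strong arc decomposition or a ladder. By Theorem \ref{nohub} we may assume that $D$ has a hub. Define $H,X,Y$ and $D^*$ as above. By Lemma \ref{tech} we may assume that $D^*$ is 2-arc-strong, so the induction hypothesis applies to it.

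\medskip
\noindent{\bf Case 1.} $D^*$ has a strong arc decomposition.

Transfer its colours to the arcs of $D$ that do not end in $H$, and colour the arcs from $Y$ to $H$ arbitrarily. A path in $D^*$ can enter $h$ only from $X$. So in each colour every vertex outside $H$ reaches $X$, and the tail of each exit is good in the colour of that exit. Exits of both colours occur, and in each colour every vertex outside $H$ is reached from $H$. Lemma \ref{lift} completes this case.

\medskip
\noindent{\bf Case 2.} $D^*$ has a ladder $w_1,\dots,w_{2s}$.

Each $w_i$ with $i\ge2$ is entered by a single arc from $w_{i-1}$, so $h\notin\{w_2,\dots,w_{2s}\}$.

Suppose first that none of $w_2,\dots,w_{2s-2}$ lies in $Y$. Then these vertices have out-degree 2 in $D$ too. If $h\ne w_1$, the sequence is a ladder of $D$. If $h=w_1$, let $bw_2$ and $b'w_3$ be the arcs of $D$ corresponding to $hw_2$ and $hw_3$. The in-neighbours $b'$ and $w_2$ of $w_3$ are adjacent, and $w_2$ dominates only $w_3$ and $w_4$. So $b'\dom w_2$, and hence $b'=b$. Thus $b,w_2,\dots,w_{2s}$ is a ladder of $D$.

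Now suppose $w_i\in Y$ for some $2\le i\le 2s-2$. Then $h\dom w_i$, so $h=w_1$ and $i\le3$. The in-neighbours $h$ and $w_{2s}$ of $w_2$ are adjacent, so (L2) gives $w_{2s}\in X$. By Lemma \ref{XY}, $w_i$ dominates $X$. It follows that $i=2s-2$, and so $i=s=2$ and $X\subseteq\{w_3,w_4\}$.

No arc of $D^*$ enters $\{h,w_2,w_3,w_4\}$, so this set is all of $V(D^*)$. Since $w_3$ has out-degree at least 2 in $D^*$, we have $X=\{w_3,w_4\}$. Colour the exit to $w_2$ and the arcs $w_2w_3,w_2w_4$ red. Colour the exit to $w_3$, the arc $w_3w_4$, the copies of $w_4w_2$ and the arcs from $w_2$ to $H$ blue. Then (G1) and (G2) hold, and Lemma \ref{lift} applies.

\medskip
Finally, consider the running time. If there is a hub, then a largest strong component among those of all the out-neighbourhoods is a maximal hub. Each step of the induction, including Theorem \ref{nohub} and Lemma \ref{tech}, needs only computations of strong components, cuts and paths, and polynomially many applications of Theorem \ref{edm}. It makes at most one recursive call, on fewer vertices. So in polynomial time we obtain either a decomposition or a ladder.
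\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollaries \ref{cor1} and \ref{cor2}:}
A ladder contains a vertex of in-degree 2 and a vertex of out-degree 2, which gives Corollary \ref{cor1}(a).

Let $w_1,\dots,w_{2s}$ be a ladder, and suppose it misses some vertex. Then $D-w_1$ is not strong. Also, some vertex $v$ outside the ladder has an in-neighbour in $\{w_1,w_{2s-1},w_{2s}\}$. Note that $v$ is not adjacent to $w_2$. If $D$ were locally semicomplete, neither $w_1$ nor $w_{2s}$ could dominate $v$. Then $w_{2s-1}$ would dominate the non-adjacent vertices $v$ and $w_{2s}$, which is impossible.

So in Corollaries \ref{cor1}(b) and \ref{cor2} any ladder is spanning. The only arcs not described by (L1) and (L2) then go from $\{w_{2s-1},w_{2s}\}$ to $w_1$. In a 2-arc-strong digraph both are present, which gives the square of an even cycle. In a semicomplete directed multigraph $s=2$, since $w_2$ and $w_5$ would not be adjacent. Moreover $w_3\dom w_1$ because $d^+(w_3)\ge2$, and $w_4\dom w_1$ because these vertices are adjacent. Conversely, every listed exception has a ladder.
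\hfill$\Box$

\section{Proof of Lemma \ref{tech}}\label{sec:tech}

Let $W_0$ be a non-empty proper subset of $V(D^*)$ that is left by at most one arc. As $D$ is 2-arc-strong, some deleted arc must leave the corresponding set of $D$. So $h\notin W_0$ and $W_0$ contains a vertex $y\in Y$. Also $W_0\cap X=\emptyset$, since the arcs entering $h$ are multiple. Now $y$ dominates $X$, so $X=\{x\}$ for some $x$, the arc $yx$ is single, and no other arc of $D^*$ leaves $W_0$. In particular $W_0\cap Y=\{y\}$.

Put $R=V\setminus(H\cup\{x\})$. Let $U$ be the set of vertices of $R\setminus\{y\}$ that have a path to $x$ avoiding $H\cup\{y\}$, and let $W=R\setminus U$. Then $W_0\subseteq W$ and $Y\setminus\{y\}\subseteq U$. The set $U$ may be empty.

\medskip
\noindent{\bf Claim A.} The following hold.
\begin{description}
\item[(a)] The arcs leaving $W$ are $yx$ and at least one arc from $y$ to $H$. Every vertex of $W$ has a path to $y$ inside $W$.
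\item[(b)] Every in-neighbour of $y$ outside $W$ dominates $W$. Every in-neighbour of $x$ in $U$ dominates $W$.
\item[(c)] Every vertex of $R$ has an in-neighbour in $H$.
\end{description}

\noindent{\bf Proof of Claim A:}
A vertex of $W\setminus\{y\}$ has no arc to $U\cup\{x\}$ by the definition of $U$, and none to $H$ since it is not in $X\cup Y$. The out-neighbours of $y$ lie in $W_0\cup H\cup\{x\}$. As $D$ is strong, (a) follows.

The first part of (b) follows from (a) and Lemma \ref{basic}(b). An in-neighbour of $x$ in $U$ is adjacent to $y$, so it dominates $y$ by (a). This gives the second part.

By (a) and (b), every $z\in R$ has a path to $y$ inside $R$. The first vertex of $Y$ on this path has an in-neighbour $b\in H$, and no earlier vertex has an arc to $H$. By Lemma \ref{basic}(b), $b\dom z$. This proves (c).
\hfill$\diamond$

\medskip
\noindent{\bf The standard colouring.}
Choose for each vertex of $U$ a spoke starting in $H$. Choose spokes for the vertices of $W$ in one of two ways:
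\begin{description}
\item[(S1)] they all start in $H$; or
\item[(S2)] they all start at a vertex $u\in U$ such that $u\dom x$ and $u\dom p\dom w$ for some $p\in H$ and $w\in W$.
\end{description}
Fix a colour $\gamma$ and give it to all arcs from $x$ to $R$. Colour blue the arcs from $y$ to $H$ and the arcs from $H\cup U$ to $x$. Colour red the arc $yx$ and all remaining arcs between two of the sets $H,U,W$, except the spokes.

By Claim A(a), Lemma \ref{spokes} applies to $W$, and we use it to colour $\induce{D}{W}$ and the spokes of $W$.

Next, every in-neighbour $u'\in U$ of $x$ has a blue arc to $x$, and also a red path to $W$ whose first arc leaves $U$. The red path is $u'y$, except when $u'=u$ in (S2), where it is $upw$. Each terminal component of $\induce{D}{U}$ contains such a vertex $u'$. So, if $U\neq\emptyset$, we can apply Lemma \ref{spokes} to $U$ as well.

All arcs are now coloured except those inside $H$ and those from $x$ to $H$.

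\medskip
\noindent{\bf Claim B.} In each colour, every vertex of $R$ reaches $H\cup\{x\}$ and is reached from $H\cup\{x\}$. Every vertex of $R$ reaches $x$ in red, and every vertex of $U$ reaches $x$ in blue.

\medskip
\noindent{\bf Proof of Claim B:}
No arc goes from $W$ to $U$, so Lemma \ref{spokes} shows that all of $R$ is reached from $H\cup\{x\}$ in each colour. Every vertex of $W$ reaches $y$ in each colour, and hence reaches $x$ in red and $H$ in blue.

Every vertex of $U$ reaches $V\setminus U$ in each colour. The tail of a blue arc leaving $U$ dominates $x$, so it has a blue arc to $x$. A red arc leaving $U$ either enters $W$ or has its tail in $Y$. In the latter case the tail dominates $x$, and so it has a red path to $W$.
\hfill$\diamond$

\medskip
By Claim B, the tail of any exit of $H$ is good in the colour of that exit, except possibly when the exit is a blue spoke of $W$. If good vertices of both colours exist, then $x$ is reached from $H$ in each colour, and (G2) follows from Claim B. So Lemma \ref{lift} applies once we know that
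\begin{description}
\item[(P1)] there is a red-good vertex and a blue-good vertex, and
\item[(P2)] every vertex of $H$ that is the tail of a blue spoke of $W$ is good in some colour.
\end{description}

\noindent{\bf Case 1.} Some $q\in H$ dominates $x$.

Let $\gamma$ be blue. The vertex $q$ is blue-good. By Claim B some red arc goes from $H$ to $R$, and its tail is red-good. So (P1) holds.

The in-neighbours $q$ and $y$ of $x$ are adjacent. If $q\dom y$, then $q$ dominates $W$ by Claim A(b). We let all spokes of $W$ start at $q$, and (P2) holds. If $y\dom q$, we use any spokes of type (S1). Then every vertex of $W$ reaches $x$ in blue through $y$ and $q$, and again (P2) holds.

\medskip
\noindent{\bf Case 2.} No vertex of $H$ dominates $x$.

Since $yx$ is single, $x$ has an in-neighbour $u\in U$, and $u$ dominates $W$. Let $\gamma$ be red. Then some blue arc goes from $H$ to $U$, and its tail is blue-good.

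\medskip
\noindent{\bf Case 2.1.} The vertex $u$ dominates some $p\in H$ that has an arc into $W$.

Use spokes of type (S2). Then $p$ is red-good, so (P1) holds, and (P2) is vacuous.

\medskip
\noindent{\bf Case 2.2.} There is no such $p$.

A vertex of $H$ with an arc into $W$ shares an out-neighbour with $u$, so it dominates $u$. It is therefore good in some colour. Use spokes of type (S1); then (P2) holds. If some exit is red, (P1) holds too and we are done.

So assume that all exits are blue. They are then all spokes, and every vertex of $R$ receives exactly one arc from $H$.

Call an arc $vv'$ of $\induce{D}{R}$ {\bf spare} if it is blue, or if $v$ has a red arc to $y$ other than $vv'$. If a spare arc $vv'$ exists, make it blue and make the spoke of $v'$ red. Now $v'$ is reached in red by its spoke, and in blue through the spoke of $v$. If $vv'$ was red, then $v$ still has a red arc to $y$. So Claim B remains true, and so does (P2). The tail of the spoke of $v'$ is red-good. Some spoke of $U$ is still blue, because $v'\in U$ implies $v\in U$. Thus (P1) holds and we are done.

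Suppose there is no spare arc. Then $\induce{D}{R}$ has no blue arc. Hence $W=\{y\}$, and every vertex of $U$ dominates $x$ and has a red arc to $y$. Two vertices of $U$ would be adjacent, and an arc between them would be spare. So $U=\{u\}$. The arc $uy$ is single, since otherwise it would be spare.

Let $by$ be the spoke of $y$. As $b\dom u$, the spoke of $u$ is $bu$. The remaining arcs entering $u$ come from $x$, and there is at least one of them.

If $d^+(u)\ge3$, then besides $uy$ and one copy of $ux$ there is an arc $e$ from $u$ to $H\cup\{x\}$. Make $e$ and $by$ red, and make $uy$ blue. The only tail of an exit is $b$, which is red-good via $byx$ and blue-good via $bux$. The red path $byxu$, the blue path $buy$, the red arc $e$ and the blue arcs $ux$ and from $y$ to $H$ give (G2). So Lemma \ref{lift} applies.

If $d^+(u)=2$, then $b,u,y,x$ is a ladder, since $x\not\dom y$ by Lemma \ref{XY}. This completes the proof.
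\hfill$\Box$

\section{Concluding remarks}\label{sec:end}

The hypothesis on in-neighbourhoods cannot be relaxed much without losing tractability. If each in-neighbourhood may be the union of two semicomplete sets, then the class contains all 2-regular digraphs, and the problem is NP-complete \cite{BY12}.

The lemmas of Section \ref{sec:col} do not use local semicompleteness. For instance, Lemma \ref{spokes} with $S=V\setminus\{x\}$ shows that every 2-arc-strong directed multigraph in which a vertex $x$ dominates all others has a strong arc decomposition. They may therefore help with two further problems. The first is to characterize the compositions $T[H_1,\dots,H_t]$ with $T$ locally in-semicomplete that have a strong arc decomposition; this would unite Theorem \ref{main} with the main theorem of \cite{BGY}. The second is to do the same for path-mergeable digraphs, which include both the locally in-semicomplete and the locally out-semicomplete digraphs.

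\end{document}
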